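\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\begin{document}

\title{\textbf{Maskin without Dictator Lotteries}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kunimoto, Sun, and Xiong (2022) prove that, with lotteries and transfers, a social choice function can be implemented in mixed-strategy Nash equilibria by a finite mechanism exactly when it is Maskin monotonic. We give a short, self-contained proof of their theorem. Every agent reports a state, and agent 1 also proposes one. Agent 1 is fined if the report of agent 2 predicts that the proposal will be challenged, and agent 2 is fined if his prediction is wrong. The designer never has to elicit the agents' full preferences, so the dictator lotteries of earlier proofs are not needed. The same argument covers correlated equilibria, and it implements social choice correspondences with as few as two agents.
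\end{abstract}

\section{Introduction}

A designer wants the social outcome to depend on a state which the agents know and she does not. Full implementation asks for a game whose equilibria, at each state, all deliver the outcome she wants. \citet{maskin99} identifies monotonicity as the key condition for Nash implementation. His mechanism is infinite: it removes unwanted equilibria by letting the agents compete to name the largest integer.

\citet{CKSX22}, henceforth CKSX, show that this device can be avoided when lotteries and transfers are available. With two or more agents and finitely many states, every Maskin-monotonic social choice function (SCF) is implemented by a finite mechanism. The implementation is exact, it covers all mixed-strategy equilibria, and the mechanism adds no transfers in equilibrium. The purpose of this paper is to give a simpler proof of that result (Theorem \ref{main}).

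Our mechanism works as follows. Agent 1 proposes a state $s$. The proposal determines a finite menu for each agent, consisting of the socially desirable outcome at $s$ and some allocations which he would like less if $s$ were true. Every agent also reports a state, which is used to choose from his menu on his behalf, and the choice of a randomly drawn agent is carried out. An agent challenges the proposal if his choice is not the proposed outcome. The report of agent 2 serves in addition as a prediction of whether anyone will challenge. He pays a fine if the prediction is wrong, and agent 1 pays a large fine if a challenge is predicted.

The proof has two steps. First, in any equilibrium the agents choose what they really prefer and agent 2 predicts correctly. By monotonicity, a proposal with the wrong outcome is therefore fined for sure. Second, agent 1 never puts up with a sure fine. No state predicts a challenge to itself, so he escapes the fine whenever his proposal equals the report of agent 2, and he can guess that report with probability at least one over the number of states.

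Two extensions come at little cost. The proof never uses the independence of the agents' randomizations, so it applies to correlated equilibria (Proposition \ref{ce}). With a slightly richer message for agents 1 and 2, it also implements every finite-valued Maskin-monotonic correspondence with two or more agents (Theorem \ref{scc}), where CKSX assume three or more.

Section \ref{lit} compares the argument with earlier ones, and Section \ref{pre} sets up the model. Section \ref{result} contains the mechanism and the proof. Section \ref{ext} states the extensions, and Section \ref{end} concludes. The proof for correspondences is in the appendix.

\section{Related Literature}\label{lit}

\citet{jackson92} criticizes integer games, and shows by example that on unrestricted domains monotonicity does not suffice for mixed-strategy implementation by a finite mechanism. \citet{AM92,AM94} construct finite mechanisms for other notions of implementation. One of their tools is a family of \emph{dictator lotteries}, which makes it strictly optimal for an agent to reveal his whole preference.

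CKSX combine these lotteries with Maskin's challenges.\footnote{References to numbered results of CKSX follow the arXiv version.} Each agent reports his own type and a type profile. A disagreement or a challenge switches on the dictator lotteries, with a probability small enough to preserve the incentive to challenge. A case analysis shows that the type reports are then truthful. Two transfer rules for each ordered pair of agents carry the truth over to the reported profiles, and two further arguments exclude disagreement and challenges in equilibrium.

The closest mechanism to ours is that of \citet{BCS25}, who extend the theorem to correlated equilibria. There each agent reports two type profiles, and there are three transfer rules for each ordered pair. One of these fines an agent for mispredicting whether another will challenge his own announcement. Another fines the announcer when such a challenge is predicted. Our two fines are adapted from these. Their mechanism also switches on dictator lotteries after a challenge, and their proof uses the lotteries to show that a challenged agent can safely deviate to the true state. \citet{BCS21} use related cross-checks in a model with hard evidence.

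We borrow two more ideas. The menus of Lemma \ref{menus} are a version without ties of the \emph{best challenge scheme} of CKSX, which they credit to Phil Reny; CKSX also perturb transfers to remove ties when they treat correspondences. Having one agent make an announcement that is then tested by a choice is familiar from \citet{MR88}.

What is new is the deviation that eliminates a bad proposal. In the earlier proofs an agent who lies is made to deviate to the truth. This pays only if the others' messages would confirm the truth, which is why their full preferences must be elicited. Here the proposer deviates to the most likely report of agent 2, whether it is true or not. As a result we need no dictator lotteries, no small probability of switching them on, no rule for type profiles that match no state, and no proof that the agents' reports agree.

\section{Preliminaries}\label{pre}

\subsection{Environment}

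The model is that of CKSX. There are agents $i=1,\dots,I$ with $I\geq 2$, a finite set $\Theta$ of states, and a set $A$ of alternatives. The set of allocations is $X=\Delta(A)\times\mathbb{R}^{I}$, where $\Delta(A)$ consists of the lotteries on $A$ with countable support. At state $\theta$, the allocation $x=(\ell,t_1,\dots,t_I)$ gives agent $i$ the utility
\[
u_i(x,\theta)=v_i(\ell,\theta)+t_i ,
\]
where $v_i(\cdot,\theta)$ is a bounded expected utility function. Allocations are averaged componentwise, so $X$ is convex and $u_i(\cdot,\theta)$ is affine. The agents commonly know the state, and the designer does not observe it. An SCF is a map $f:\Theta\to X$.

\subsection{Mechanism and Solution}

A finite mechanism consists of nonempty finite message sets $M_i$, an allocation rule $g:M\to X$, and transfer rules $\tau_i:M\to\mathbb{R}$, where $M=M_1\times\dots\times M_I$. At state $\theta$, agent $i$ has the payoff $U_i(m,\theta)=u_i(g(m),\theta)+\tau_i(m)$. A mixed-strategy Nash equilibrium at $\theta$ is a product distribution $\sigma$ on $M$ such that
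\begin{equation}\label{eq}
\sum_{m_{-i}}\sigma(m_i,m_{-i})\bigl[U_i((m_i,m_{-i}),\theta)-U_i((m_i',m_{-i}),\theta)\bigr]\geq 0
\quad\text{for all } i,\ m_i,\ m_i'.
\end{equation}
It is pure if it puts probability one on a single profile.

\begin{definition}\label{impl}
A finite mechanism \textbf{implements $f$ in mixed-strategy Nash equilibria} if, at every state $\theta$, (i) it has a pure Nash equilibrium, and (ii) every profile $m$ in the support of any mixed-strategy Nash equilibrium satisfies $g(m)=f(\theta)$ and $\tau_i(m)=0$ for all $i$.
\end{definition}

\subsection{Maskin Monotonicity}\label{sec:mono}

\begin{definition}
An SCF $f$ is \textbf{Maskin monotonic} if, for all states $s$ and $\theta$ with $f(s)\neq f(\theta)$, there are an agent $i$ and an allocation $x\in X$ with
\begin{equation}\label{mono}
u_i(x,s)\leq u_i(f(s),s)\quad\text{and}\quad u_i(x,\theta)>u_i(f(s),\theta).
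\end{equation}
\end{definition}

The condition is necessary for implementation, by the argument of \citet{maskin99}. Suppose that a mechanism implements $f$ and that $f(s)\neq f(\theta)$. A pure equilibrium $m$ at $s$ yields $f(s)$ with $\tau(m)=0$, so it is not an equilibrium at $\theta$. Some agent $i$ thus has a deviation $m_i'$ which is profitable at $\theta$ and not at $s$. Adding $\tau_i(m_i',m_{-i})$ to his transfer in $g(m_i',m_{-i})$ gives an allocation $x$ that satisfies (\ref{mono}).

\section{Main Result}\label{result}

\begin{theorem}[CKSX, Theorem 1]\label{main}
There is a finite mechanism that implements an SCF $f$ in mixed-strategy Nash equilibria if and only if $f$ is Maskin monotonic.
\end{theorem}

Necessity was shown above. For sufficiency, fix a Maskin-monotonic $f$. We build the mechanism in Section \ref{mech} and verify it in Section \ref{proof}.

\subsection{The Mechanism}\label{mech}

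\subsubsection{Menus}

The only building block is a finite menu for each agent $i$ and each proposed state $s$. Below, $x_i(s,\theta)$ is his choice from that menu at state $\theta$, and $S(\theta)$ is the set of proposals that nobody wishes to challenge at $\theta$.

\begin{lemma}\label{menus}
There are maps $x_i:\Theta\times\Theta\to X$, one for each agent, such that, with
\[
S(\theta)=\{s\in\Theta: x_i(s,\theta)=f(s)\text{ for all } i\},
\]
the following hold for all agents $i$ and all states $s,r,\theta$:
\begin{enumerate}
\item[(a)] if $x_i(s,r)\neq x_i(s,\theta)$, then $u_i(x_i(s,r),\theta)<u_i(x_i(s,\theta),\theta)$;
\item[(b)] $s\in S(s)$;
\item[(c)] if $s\in S(\theta)$, then $f(s)=f(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s$ and start every agent with the menu $\{f(s)\}$. Go through the states $\theta$ with $f(\theta)\neq f(s)$ one at a time. For each, take $i$ and $x$ as in (\ref{mono}), lower the transfer to $i$ in $x$ by some $\delta>0$, and add the result to his menu. Choose $\delta$ so small that at $\theta$ he still strictly prefers the new item to $f(s)$. Also avoid the finitely many values of $\delta$ that would make him indifferent, at some state, between the new item and one already on his menu.

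The final menus are finite and have no ties at any state. Let $x_i(s,\theta)$ be the unique best item on the menu of agent $i$ at state $\theta$. This gives (a). At state $s$, every added item is worse than $f(s)$, which gives (b). If $f(\theta)\neq f(s)$, some agent has an item that he prefers to $f(s)$ at $\theta$, which gives (c).
\end{proof}

\subsubsection{Message Space}

Every agent $i$ sends a \emph{report} $r_i\in\Theta$. Agent 1 simultaneously sends a \emph{proposal} $s\in\Theta$. Thus $M_1=\Theta\times\Theta$ and $M_i=\Theta$ for $i\neq 1$, and we write $m=(s,r_1,\dots,r_I)$.

\subsubsection{Allocation Rule}

The designer draws an agent uniformly at random and chooses from his menu according to his report:
\begin{equation}\label{g}
g(m)=\frac{1}{I}\sum_{i=1}^{I}x_i(s,r_i).
\end{equation}

\subsubsection{Transfer Rule}

Call the proposal \emph{unchallenged} if $x_i(s,r_i)=f(s)$ for all $i$, and \emph{endorsed} if $s\in S(r_2)$. Set $\tau_i=0$ for $i\geq3$, and let $(\tau_1,\tau_2)$ be given by
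\begin{equation}\label{tau}
\begin{array}{l|cc}
 & \text{unchallenged} & \text{challenged}\\ \hline
\text{endorsed} & (0,\,0) & (0,\,-1)\\
\text{not endorsed} & (-\eta,\,-1) & (-\eta,\,0)
\end{array}
\end{equation}
Here $\eta$ is any number such that
\begin{equation}\label{eta}
\eta>|\Theta|\,D,\qquad\text{where } D=\max_{\theta,m,m'}\bigl|u_1(g(m),\theta)-u_1(g(m'),\theta)\bigr|.
\end{equation}
So agent 1 pays when he is not endorsed, and agent 2 pays when he endorses a challenged proposal or fails to endorse an unchallenged one. Note that $\tau_1$ depends only on $s$ and $r_2$.

\subsection{Proof of Theorem \ref{main}}\label{proof}

Let $\theta$ be the true state. Call agent $i$ \emph{sincere} at $m$ if $x_i(s,r_i)=x_i(s,\theta)$. If all agents are sincere, the proposal is unchallenged exactly when $s\in S(\theta)$.

\begin{claim}\label{truth}
Take any profile $m$ and replace $r_i$ by $\theta$, keeping the proposal and the other reports fixed.
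\begin{enumerate}
\item[(a)] If $i\neq2$, agent $i$ weakly gains. He strictly gains unless he is sincere at $m$.
\item[(b)] If $i=2$ and all other agents are sincere at $m$, agent 2 weakly gains. He strictly gains unless he is sincere at $m$ and $\tau_2(m)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
Only the $i$th term of (\ref{g}) can change. It stays the same if agent $i$ is sincere at $m$, and otherwise it strictly improves for him by Lemma \ref{menus}(a). For $i\neq2$, the transfer $\tau_i$ does not depend on $r_i$, which proves (a). In (b), everyone is sincere after the change and $r_2=\theta$. Being unchallenged and being endorsed are then both equivalent to $s\in S(\theta)$, so the new transfer to agent 2 is $0\geq\tau_2(m)$.
\end{proof}

We first check that $s=r_1=\dots=r_I=\theta$ is a Nash equilibrium. By Lemma \ref{menus}(b), it yields $f(\theta)$ and no fines. By Claim \ref{truth}, no agent $i\neq1$ gains by deviating, and for agent 1 it suffices to consider deviations that keep $r_1=\theta$. If he proposes $s\in S(\theta)$, the allocation is $f(s)=f(\theta)$ by Lemma \ref{menus}(c), and he gains nothing. If he proposes $s\notin S(\theta)$, he pays $\eta>D$. This proves part (i) of Definition \ref{impl}.

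For part (ii), let $\sigma$ be any mixed-strategy Nash equilibrium at $\theta$.

\subsubsection*{Step 1: Correct Prediction}

\begin{claim}\label{predict}
At every profile $m$ in the support of $\sigma$, all agents are sincere, $\tau_2(m)=0$, and the proposal is endorsed if and only if $s\in S(\theta)$.
\end{claim}

\begin{proof}
Suppose that an agent $i\neq2$ is not sincere at some $m$ in the support. By Claim \ref{truth}(a), changing the report in $m_i$ to $\theta$ never hurts him, and it strictly helps against $m_{-i}$. This contradicts (\ref{eq}). Hence Claim \ref{truth}(b) applies at every profile in the support, and the same reasoning shows that agent 2 is sincere and pays no fine at any of them. Since he pays no fine, the proposal is endorsed if and only if it is unchallenged. Since everyone is sincere, it is unchallenged if and only if $s\in S(\theta)$.
\end{proof}

\subsubsection*{Step 2: No Challenge}

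\begin{claim}\label{guess}
At every profile in the support of $\sigma$, the proposal belongs to $S(\theta)$.
\end{claim}

\begin{proof}
Suppose that agent 1 sends, with positive probability, a message $(s,r_1)$ with $s\notin S(\theta)$, and condition on that message. By Claim \ref{predict}, he pays $\eta$ with probability one. Let $s'$ be a most likely value of $r_2$; it has probability at least $1/|\Theta|$. If he proposes $s'$ instead, then by Lemma \ref{menus}(b) he is endorsed whenever $r_2=s'$. His expected payoff therefore rises by at least $\eta/|\Theta|-D>0$, which contradicts (\ref{eq}).
\end{proof}

Now take any $m$ in the support of $\sigma$. By Claims \ref{predict} and \ref{guess}, everyone is sincere and $s\in S(\theta)$. Every term of (\ref{g}) thus equals $f(s)$, which is $f(\theta)$ by Lemma \ref{menus}(c). By the same claims the proposal is endorsed and $\tau_2(m)=0$, so nobody is fined. This proves Theorem \ref{main}. \qed

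\section{Extensions}\label{ext}

\subsection{Correlated Equilibria}

A correlated equilibrium is any distribution on $M$ that satisfies (\ref{eq}), whether or not it is a product. Steps 1 and 2 use nothing about $\sigma$ except (\ref{eq}). We have therefore also proved the following statement, which gives the sufficiency part of the theorem of \citet{BCS25}.

\begin{proposition}\label{ce}
Let $f$ be Maskin monotonic. In the mechanism of Section \ref{mech}, every profile $m$ in the support of a correlated equilibrium at $\theta$ satisfies $g(m)=f(\theta)$ and $\tau_i(m)=0$ for all $i$.
\end{proposition}

\subsection{Social Choice Correspondences}

A social choice correspondence (SCC) $F$ assigns a nonempty set $F(\theta)\subseteq X$ to each state. Like CKSX, we take these sets to be finite.

\begin{definition}\label{implF}
A finite mechanism \textbf{implements $F$ in mixed-strategy Nash equilibria} if, at every state $\theta$, (i) for each $z\in F(\theta)$ there is a pure Nash equilibrium $m$ with $g(m)=z$, and (ii) every profile $m$ in the support of any mixed-strategy Nash equilibrium satisfies $g(m)\in F(\theta)$ and $\tau_i(m)=0$ for all $i$.\footnote{CKSX state (ii) in terms of the support of the lottery $g(m)$. In our equilibria every draw of the designer yields the same element of $F(\theta)$, so the mechanism meets that requirement as well.}
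\end{definition}

\begin{definition}
An SCC $F$ is \textbf{Maskin monotonic} if, whenever $z\in F(s)\setminus F(\theta)$, there are an agent $i$ and an allocation $x\in X$ with $u_i(x,s)\leq u_i(z,s)$ and $u_i(x,\theta)>u_i(z,\theta)$.
\end{definition}

\begin{theorem}\label{scc}
Let $I\geq2$. There is a finite mechanism that implements an SCC $F$ in mixed-strategy Nash equilibria if and only if $F$ is Maskin monotonic.
\end{theorem}

Theorem 2 of CKSX is the case $I\geq3$. For two agents they note a weaker conclusion, in which some elements of $F(\theta)$ need not be equilibrium outcomes. In our mechanism the obstacle is that agent 1 would propose his favorite among the outcomes that go unchallenged. We remove it by letting agent 2 endorse any nonempty list of proposals. A list with a single entry then sustains any desired element of $F(\theta)$. The details are in Appendix \ref{app}.

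\section{Concluding Remarks}\label{end}

To implement a Maskin-monotonic SCF, the designer need not be able to learn the state when something goes wrong. It is enough that one agent correctly predicts the response to the proposals actually made, and that each of his messages endorses some proposal.

The simplification has a price. The mechanism treats the agents asymmetrically, and the fine in (\ref{eta}) grows with the number of states. Step 2 relies on both a large fine and a finite state space. The argument therefore does not replace the separate constructions by which CKSX treat small transfers, infinite state spaces, and ordinal preferences.

\appendix

\section{Appendix}

\subsection{Proof of Theorem \ref{scc}}\label{app}

For necessity, let $z\in F(s)\setminus F(\theta)$ and apply the argument of Section \ref{sec:mono} to a pure equilibrium at $s$ with outcome $z$.

For sufficiency, let $P=\{(s,z): s\in\Theta,\ z\in F(s)\}$, which is finite. For each $p=(s,z)\in P$, build menus as in the proof of Lemma \ref{menus}, starting from $\{z\}$ and going through the states $\theta$ with $z\notin F(\theta)$. Let $x_i(p,\theta)$ be the best item on the menu of agent $i$ at $\theta$, and put
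\[
S(\theta)=\{p=(s,z)\in P: x_i(p,\theta)=z\text{ for all } i\}.
\]
That proof gives property (a), with $p$ in place of $s$, together with:
\begin{enumerate}
\item[(b$'$)] $(s,z)\in S(s)$ for all $(s,z)\in P$;
\item[(c$'$)] if $(s,z)\in S(\theta)$, then $z\in F(\theta)$.
\end{enumerate}

Every agent $i$ reports $r_i\in\Theta$. In addition, agent 1 proposes some $p=(s,z)\in P$ and agent 2 submits a nonempty list $L\subseteq P$. The allocation is $g(m)=\frac1I\sum_i x_i(p,r_i)$. The proposal is unchallenged if $x_i(p,r_i)=z$ for all $i$, and endorsed if $p\in L$. Transfers are given by (\ref{tau}) with $\eta>|P|\,D$, where $D$ is defined from the new $g$ as in (\ref{eta}).

Let $\theta$ be the true state. For part (i) of Definition \ref{implF}, take $z\in F(\theta)$, and let $p=(\theta,z)$, $L=\{p\}$, and $r_i=\theta$ for all $i$. By (b$'$), the outcome is $z$ and nobody is fined. A deviation that leaves $p$ unchanged cannot raise the deviator's transfer, and by (a) it cannot improve the allocation for him. If agent 1 changes $p$, he pays $\eta>D$. The profile is therefore a Nash equilibrium.

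For part (ii), let $\sigma$ satisfy (\ref{eq}), and call agent $i$ sincere if $x_i(p,r_i)=x_i(p,\theta)$. Claim \ref{truth} holds with the same proof, provided that in part (b) agent 2 switches to the report $\theta$ and the list $S(\theta)$. This list is nonempty by (b$'$). Claim \ref{predict} follows as before: throughout the support, everyone is sincere, $\tau_2=0$, and $p$ is endorsed if and only if $p\in S(\theta)$.

Suppose that agent 1 sends a message with $p\notin S(\theta)$ with positive probability, and condition on it. He then pays $\eta$ for sure. Since $L$ is never empty, some $p'\in P$ belongs to $L$ with probability at least $1/|P|$. Proposing $p'$ raises his expected payoff by at least $\eta/|P|-D>0$, a contradiction. Hence every profile in the support has $p=(s,z)\in S(\theta)$. At such a profile nobody is fined, and every term of $g(m)$ equals $z$, which lies in $F(\theta)$ by (c$'$). \qed

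\end{document}
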